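# Forelli's theorem without smoothness or transversality of the family of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a function with a formal Taylor series at $0\in\mathbb C^n$. We prove that the graph of $f$, over the union of all curves through $0$ on which $f$ is holomorphic, is pluripolar. Hence a continuous $f$ is holomorphic as soon as every point lies on some such curve. The curves may be singular, may be tangent to each other, may cross, and need not vary continuously. Near $0$, continuity of $f$ can be dropped if the curves form a continuous family or if they have uniformly bounded geometry. An example shows that having one curve in every direction, instead of one through every point, is not enough.

## 1. Introduction

Write $\Delta_r=\{|\zeta|<r\}$, $\Delta=\Delta_1$ and $\mathbb H=\{\operatorname{Re}\zeta>0\}$. Throughout, $\Omega\subset\mathbb C^n$ is an open set containing $0$.

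A function $f:\Omega\to\mathbb C$ *has a Taylor series at $0$* if there is a formal series $\hat f(x,\bar x)$ whose truncations $\hat f_k$ to degree $\le k$ satisfy $|f(x)-\hat f_k(x,\bar x)|\le C_k|x|^{k+1}$ near $0$. This is the condition $f\in\mathcal C^\infty(0)$ of [JKS1]. It makes $f$ bounded near $0$, but gives no continuity away from $0$. We call $S(x)=\hat f(x,0)$ the *holomorphic part* of the series, and denote its truncations by $S_k$.

### Known results

Forelli's theorem [F] says that a function on the ball which is smooth at $0$ and holomorphic on every line through $0$ is holomorphic. It has been generalized in three directions.

* **Transversal foliations.** For $n=2$, Chirka [Ch] replaced the lines by a foliation by smooth curves that are pairwise transversal at $0$. Joo, Kim and Schmalz [JKS1] treated all $n$, assuming that both the foliation and $f$ are $C^1$. Cho and Kim [CK] showed that a $C^1$ pencil over an open set of directions suffices, again with $f\in C^1$ near $0$. They remark that they do not know how to argue without the $C^1$ assumption on the foliation. See also [Sa].
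* **Vector fields.** Kim, Poletsky and Schmalz [KPS] treated the orbits of a diagonal linear vector field with positive eigenvalues. Joo, Kim and Schmalz [JKS2] treated all holomorphic vector fields vanishing at $0$ with positive eigenvalues, assuming also that $f\in C^2$ near $0$.
* **Small sets of lines.** A formal series converges if it converges on a nonpluripolar set of lines [LM]. Cho [C1, C2] proved corresponding Forelli theorems for lines and for diagonal vector fields. At the end of [C3] he asks whether this analysis extends to families of curves that are pairwise transversal at $0$.

### New results

An *end* is a holomorphic map $\varphi:\mathbb H\to\mathbb C^n$ with $|\varphi(\zeta)|\le Ce^{-a\operatorname{Re}\zeta}$ for some $C,a>0$. An *$f$-curve* is a holomorphic map $\gamma:X\to\Omega$ of a connected Riemann surface such that

* $f\circ\gamma$ is holomorphic, and
* $\gamma\circ\iota$ is an end for some nonconstant holomorphic map $\iota:\mathbb H\to X$.

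The second condition is automatic if $\gamma(p)=0$ for some $p$: take $\iota(\zeta)=e^{-\zeta}$ in a small coordinate disc at $p$. Let $E_f$ be the union of the images of all $f$-curves.

**Theorem A (arbitrary curves).** *Let $f:\Omega\to\mathbb C$ have a Taylor series at $0$. Then the graph of $f|_{E_f}$ is pluripolar in $\mathbb C^{n+1}$. If $f$ is continuous on an open set $W\subset\Omega$ and $W\setminus E_f$ is empty or pluripolar, then $f$ is holomorphic on $W$.*

For continuous families of curves, we need not assume that $f$ is continuous.

**Theorem B (continuous families).** *Let $f:\Omega\to\mathbb C$ have a Taylor series at $0$. Let $T$ be a compact metric space and let $h:\mathbb H\times T\to\Omega$ be continuous, with $|h(\zeta,t)|\le Ce^{-a\operatorname{Re}\zeta}$ for some $C,a>0$. Suppose that $h(\cdot,t)$ and $f\circ h(\cdot,t)$ are holomorphic for every $t$. Then $f$ is holomorphic in the interior of*
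$$K_R=\{0\}\cup h([R,\infty)\times T)$$
*for all large $R$. If $f$ is locally bounded, this holds for all $R>0$.*

**Corollary 1.** *Let $T$ be a compact metric space. Let $h:\Delta\times T\to\Omega$ be continuous and holomorphic in the first variable, with $h(0,t)=0$. Suppose that $h(\Delta_r\times T)$ is a neighbourhood of $0$ for every $r\in(0,1)$. If $f$ has a Taylor series at $0$ and every $f\circ h(\cdot,t)$ is holomorphic, then $f$ is holomorphic near $0$.*

Corollary 1 contains the main theorem of [JKS1]. It removes the assumptions that $f$ is $C^1$, that $h$ is $C^1$, that the discs are embedded, and that they are transversal. Theorem B also gives the local theorem of [JKS2] without the $C^2$ assumption, so it unifies the first two directions above. Both deductions are in §3.

The next theorem assumes no continuity of either the function or the family. It holds for formal series, and its proof is independent of Theorem A.

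**Theorem C (bounded geometry).** *Let $n\ge2$, and let $V\subset\mathbb C^n\setminus\{0\}$ be a nonempty open set invariant under multiplication by $\mathbb C^*$. Let $K\ge 1$. Suppose that for every sufficiently small $x\in V$ we are given a holomorphic map $\varphi_x:\Delta\to\mathbb C^n$ and a point $\zeta_x\in\Delta$ with*
$$|\varphi_x|\le K,\qquad \varphi_x(0)=0,\qquad \varphi_x(\zeta_x)=x,\qquad |\zeta_x|\le K|x|.$$

1. *Let $S\in\mathbb C[[x_1,\dots,x_n]]$. If every $S\circ\varphi_x$ is the Taylor series of a holomorphic function on $\Delta$ bounded by $K$, then $S$ converges.*
2. *Let $f$ have a Taylor series at $0$. If $\varphi_x(\Delta)\subset\Omega$ and $f\circ\varphi_x$ is holomorphic for every $x$, then the holomorphic part $S$ converges and $f=S$ on $V$ near $0$. In particular, if $V=\mathbb C^n\setminus\{0\}$, then $f$ is holomorphic near $0$.*

For example, one may take $\varphi_x(\zeta)=\zeta x/|x|+\zeta(\zeta-|x|)b_x(\zeta)$, where the holomorphic maps $b_x$ are bounded by $1$ and otherwise arbitrary.

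The following consequence removes the $C^1$ assumptions from the theorem of Cho and Kim at the vertex of the pencil. The discs need not be disjoint.

**Corollary 2.** *Let $n\ge 2$ and let $U\subset\mathbb C^{n-1}$ be open and nonempty. Let $h:\Delta\times U\to\Omega$ be continuous and holomorphic in the first variable, with $h(0,t)=0$ and $\partial_\zeta h(0,t)=c(t)(1,t)$, where $c(t)\ne0$.*

1. *If $S$ is a formal series and $S\circ h(\cdot,t)$ converges for a nonmeagre set of $t$, then $S$ converges.*
2. *Let $f$ have a Taylor series at $0$, and let every $f\circ h(\cdot,t)$ be holomorphic. Then its holomorphic part $S$ converges, and $f\circ h=S\circ h$ near $\{0\}\times U$. If moreover $f$ is locally bounded and $h$ is injective on $(\Delta\setminus\{0\})\times U$, then $f$ is holomorphic on the image of that set.*

Finally, the discs in Theorem C must cover points and not merely directions, and continuity of $h$ cannot be dropped from Corollary 2.

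**Theorem D.** *For every $\varepsilon\in(0,1)$ there are holomorphic discs*
$$\varphi_v(\zeta)=\zeta v+\zeta^2b_v(\zeta),\qquad |b_v|\le\varepsilon\ \text{ on }\Delta,$$
*one for each unit vector $v\in\mathbb C^2$, and a function $f\in C^2(\mathbb C^2)$, with the following properties. For every $k$, the function $f$ is $C^k$ in some neighbourhood of $0$. Every $f\circ\varphi_v$ is holomorphic on $\Delta$. The Taylor series of $f$ at $0$ is a divergent element of $\mathbb C[[x_1,x_2]]$.*

Choosing one $v$ on each complex line gives a pairwise transversal family. So, for curves that may meet away from $0$, Cho's question has a negative answer even when all directions occur.

Our conclusions for functions that are not locally bounded are local, as is the main theorem of [JKS1]. For $C^1$ foliations they become global by Chirka's curvilinear Hartogs lemma [Ch], exactly as in [JKS1, CK]. We do not prove such a lemma for merely continuous foliations.

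The one deep result we use is the following.

**Shcherbina's theorem [Sh].** *A continuous function on a domain in $\mathbb C^n$ whose graph is pluripolar in $\mathbb C^{n+1}$ is holomorphic.*

The dimension count in §2 is the auxiliary polynomial method of transcendence theory. Compare [B] for formal subvarieties and [CLP] for pluripolarity of graphs. Uniqueness arguments of Phragmén–Lindelöf type were used in this subject in [KPS, JKS2].

## 2. Proof of Theorem A

After dilating $\mathbb C^n$ and multiplying $f$ by a constant, we may assume that the unit ball $\mathbb B$ lies in $\Omega$ and that $|f|\le1$ on $\mathbb B$. After enlarging $C_k$, the estimate $|f-\hat f_k|\le C_k|x|^{k+1}$ holds on all of $\mathbb B$.

Let $\mathcal E$ be the set of holomorphic maps $\varphi:\mathbb H\to\mathbb C^n$ such that $|\varphi(\zeta)|\le e^{-\operatorname{Re}\zeta}$ and $f\circ\varphi$ is holomorphic. Any end along which $f$ is holomorphic belongs to $\mathcal E$ after a substitution $\zeta\mapsto\zeta/a+b$ with $b>0$ large.

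**Lemma 2.1.** *Let $G$ be holomorphic on $\mathbb H$ with $|G|\le M$, and let $\beta>0$. If $G(s)=O(e^{-\beta s})$ as $s\to+\infty$ along the real axis, then $|G(\zeta)|\le Me^{-\beta\operatorname{Re}\zeta}$ on $\mathbb H$.*

*Proof.* For $\epsilon>0$, the function $G(\zeta+\epsilon)e^{\beta\zeta}$ has exponential type on $\overline{\mathbb H}$. It is bounded on the positive real axis, and bounded by $M$ on the imaginary axis. By the Phragmén–Lindelöf principle it is bounded in both quadrants. Hence it is bounded by $M$ on $\mathbb H$. Let $\epsilon\to0$. ∎

The next lemma shows that along an end only the holomorphic part of $\hat f$ matters.

**Lemma 2.2.** *Put $M_k=1+\sup_{\mathbb B}|S_k|$. For all $\varphi\in\mathcal E$, all $k$ and all $\zeta\in\mathbb H$,*
$$|f(\varphi(\zeta))-S_k(\varphi(\zeta))|\le M_k\,e^{-(k+1)\operatorname{Re}\zeta}.$$

*Proof.* By the two-constants theorem there is an absolute constant $\theta\in(0,1)$ with the following property. If $u$ is holomorphic on $\Delta$, $|u|\le1$, and $|u|\le\epsilon\le1$ on $(-1,1)$, then $|u|\le\epsilon^\theta$ on $\overline\Delta_{1/2}$.

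Choose an integer $\ell$ with $\theta^2\ell/2\ge k+1$, and put
$$G(\zeta,\eta)=f(\varphi(\zeta))-\hat f_\ell\big(\varphi(\zeta),\overline{\varphi(\bar\eta)}\big).$$
This function is holomorphic on $\mathbb H^2$. For some constant $C$ we have $|G|\le C$ and $|G(\zeta,\bar\zeta)|\le Ce^{-\ell\operatorname{Re}\zeta}$.

For $s>0$ consider
$$\Gamma_s(p,q)=G\Big(s+\frac s4(p+iq),\ s+\frac s4(p-iq)\Big),\qquad (p,q)\in\Delta^2 .$$
For real $p,q$ we have $|\Gamma_s|\le Ce^{-\ell s/2}$. Applying the two-constants estimate in each variable in turn gives
$$|\Gamma_s(p,q)|\le Ce^{-\theta^2\ell s/2}\le Ce^{-(k+1)s}\qquad(|p|,|q|\le 1/2).$$
Fix $b>0$ and take $p=2b/s$, $q=2ib/s$. This gives $|G(s,s+b)|\le Ce^{-(k+1)s}$ for $s\ge4b$. By Lemma 2.1,
$$|G(\zeta,\zeta+b)|\le Ce^{-(k+1)\operatorname{Re}\zeta}\qquad(\zeta\in\mathbb H),$$
with $C$ independent of $b$.

As $b\to\infty$, the left side tends to $|f(\varphi(\zeta))-S_\ell(\varphi(\zeta))|$. Also $(S_\ell-S_k)(\varphi(\zeta))=O(e^{-(k+1)\operatorname{Re}\zeta})$. So $f\circ\varphi-S_k\circ\varphi$ is $O(e^{-(k+1)\operatorname{Re}\zeta})$. It is bounded by $M_k$, and Lemma 2.1 finishes the proof. ∎

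**Proof of Theorem A.** For $j\ge1$ put $d=j^n$ and $N=j^{n+1}$. Consider the polynomials $P(x,y)$ on $\mathbb C^n\times\mathbb C$ of degree at most $d$ in each of the $n+1$ variables. They form a space of dimension $(d+1)^{n+1}$. Requiring that the formal series $P(x,S(x))$ have no terms of degree $<N$ imposes at most $N^n=d^{n+1}$ linear conditions. So there is a nonzero solution $P_j$. We normalize it to have maximum modulus $1$ on the closed unit polydisc.

Let $\varphi\in\mathcal E$. We have $P_j(x,S_N(x))=O(|x|^N)$, and $P_j$ is Lipschitz on bounded sets. By Lemma 2.2, the holomorphic function $P_j(\varphi,f\circ\varphi)$ is therefore $O(e^{-N\operatorname{Re}\zeta})$. It is bounded by $1$, so by Lemma 2.1 its modulus is at most $e^{-N\operatorname{Re}\zeta}$. Thus $u_j=d^{-1}\log|P_j|$ satisfies
$$u_j\big(\varphi(\zeta),f(\varphi(\zeta))\big)\le-j\operatorname{Re}\zeta\qquad(\varphi\in\mathcal E,\ \zeta\in\mathbb H).\tag{2.1}$$

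The degree bound gives $u_j(x,y)\le\sum_i\log^+|x_i|+\log^+|y|$. Hence
$$u=\sum_{j\ge1}j^{-2}u_j$$
is either plurisubharmonic on $\mathbb C^{n+1}$ or identically $-\infty$.

Mahler's inequality [M] says that the sum of the moduli of the coefficients of $P_j$ is at most $2^{(n+1)d}\exp\int\log|P_j|$, where the integral is the mean over the unit torus. That sum is at least $1$, so $\int u_j\ge-(n+1)\log2$. Since $u_j\le0$ on the torus, monotone convergence gives $\int u>-\infty$. So $u\not\equiv-\infty$.

By (2.1) and the divergence of $\sum 1/j$, we have $u(\varphi,f\circ\varphi)\equiv-\infty$ for every $\varphi\in\mathcal E$. Now let $\gamma:X\to\Omega$ be an $f$-curve. The function $u(\gamma,f\circ\gamma)$ is subharmonic or identically $-\infty$ on the connected surface $X$. Since $\iota$ is an open map, this function equals $-\infty$ on a nonempty open set, and hence everywhere. Thus $u=-\infty$ on the graph of $f|_{E_f}$.

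For the second assertion, the graph of $f|_W$ lies in the union of the pluripolar sets $\{u=-\infty\}$ and $(W\setminus E_f)\times\mathbb C$. Apply Shcherbina's theorem on each component of $W$. ∎

## 3. Continuous families

**Proof of Theorem B.** Keep the normalization of §2, and rescale $\zeta$ so that $a=1$. Choose $R_0>0$ with $Ce^{-R_0}\le1$. Then $\varphi_t=h(R_0+\cdot\,,t)$ belongs to $\mathcal E$ for every $t$.

Let $t_i\to t$. The functions $f\circ\varphi_{t_i}$ are bounded by $1$, so they form a normal family. Let $g$ be any subsequential limit. The constants in Lemma 2.2 do not depend on the end. Hence both $g$ and $f\circ\varphi_t$ differ from $S_k\circ\varphi_t$ by at most $M_ke^{-(k+1)\operatorname{Re}\zeta}$. Lemma 2.1 now gives
$$|g-f\circ\varphi_t|\le2e^{-(k+1)\operatorname{Re}\zeta}\quad\text{for every }k,$$
so $g=f\circ\varphi_t$. It follows that $f\circ h$ is continuous on $\{\operatorname{Re}\zeta>R_0\}\times T$. If $f$ is locally bounded, the functions $f\circ h(\cdot,t)$ are locally uniformly bounded on $\mathbb H$. Vitali's theorem then gives continuity on all of $\mathbb H\times T$.

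Let $R>R_0$, or $R>0$ in the locally bounded case. Put $h(\infty,t)=0$. Then $h$ and $f\circ h$ are continuous on the compact space $[R,\infty]\times T$, because $f$ is continuous at $0$. The continuous surjection $h:[R,\infty]\times T\to K_R$ is a quotient map, so $f|_{K_R}$ is continuous. Since $K_R\setminus\{0\}\subset E_f$, Theorem A applies to the interior of $K_R$. ∎

**Proof of Corollary 1.** Apply Theorem B to the maps $\zeta\mapsto h(\frac12\omega e^{-\zeta},t)$, with parameter $(\omega,t)\in\partial\Delta\times T$. The Schwarz lemma gives the required decay. Here $K_R=h(\overline\Delta_{e^{-R}/2}\times T)$ is a neighbourhood of $0$ for every $R$. ∎

**The setting of [JKS1].** There $T=S^{2n-1}$ and $\partial_\zeta h(0,v)=r_vv$ with $r_v>0$. We check that, for continuous $h$, this alone implies the covering hypothesis of Corollary 1.

By Cauchy's formula, $r_v$ is continuous and $h(r,v)=r\,r_vv+O(r^2)$ uniformly in $v$. So for small $r>0$ the map $h(r,\cdot)$ omits $0$ and has degree one about $0$. It then has degree one about every point $x$ close to $0$. The homotopy $h(s,\cdot)$, $0\le s\le r$, starts at a constant map, so it must pass through $x$.

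The same argument applies to $h(\zeta,v)=(\zeta^2v_1,\zeta^3v_2)+\zeta^4b(v)$ for any continuous $b:S^3\to\mathbb C^2$. In this family almost all the discs are cusps with a common tangent, and the dependence on $v$ may be nowhere differentiable.

**The setting of [KPS, JKS2].** Suppose $f$ is holomorphic along the orbits of a holomorphic vector field that vanishes at $0$ with eigenvalues $\alpha_j>0$. In Poincaré–Dulac coordinates the reversed flow is
$$\Phi_\tau(x)=\big(e^{-\alpha_j\tau}q_j(x,\tau)\big)_{j=1}^n,$$
with polynomials $q_j$; see [JKS2, §5]. Put $a=\min\alpha_j$ and $T=\overline{\mathbb B}$. For some $C$ and $p$ we have $|\Phi_\tau(x)|\le C(1+|\tau|)^pe^{-a\operatorname{Re}\tau}$ on $\mathbb H\times T$. Set
$$h(\zeta,x)=\Phi_{\tau(\zeta)}(x),\qquad \tau(\zeta)=\zeta+A\log(1+\zeta)+A.$$
Given $\epsilon>0$, a large $A$ makes $|h|\le\epsilon e^{-a\operatorname{Re}\zeta}$. Each $K_R$ contains $\Phi_{\tau(R)}(\mathbb B)$, which is a neighbourhood of $0$. By Theorem B, if $f$ has a Taylor series at $0$, then it is holomorphic near $0$.

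## 4. Families of bounded geometry

In the coordinates $x=(z,zw)$, a formal series takes the form $\sum_kz^kp_k(w)$, where $p_k$ is a polynomial of degree at most $k$. Theorem C will follow from the next statement.

**Proposition 4.1.** *Let $L\ge1$. Let $\Lambda$ be a set of holomorphic maps $\lambda:\Delta_2\to\mathbb C^m$ with $|\lambda|\le L$ and $|\lambda'|\le L$. Let $p_k$, $k\ge0$, be polynomials on $\mathbb C^m$ with $\deg p_k\le k$. Assume that:*

* *(a) for each $\lambda\in\Lambda$, the formal series $\sum_kz^kp_k(\lambda(z))$ is the Taylor series of a holomorphic function $g_\lambda$ on $\Delta_2$ with $|g_\lambda|\le1$;*
* *(b) for $0<|z|\le1$, the set $\{\lambda(z):\lambda\in\Lambda\}$ contains the closed unit ball of $\mathbb C^m$.*

*Then there is $r>0$, depending only on $L$, such that $|p_k(w)|\le r^{-k}$ for all $k$ and all $|w|<1$.*

*Proof.* Fix $d\ge1$, and let $\mathcal P$ be the space of polynomials of degree at most $d$ on $\mathbb C^m$. For $z\in\Delta_2$, measure how far the data on the slice over $z$ are from being polynomial:
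$$N(z)=\inf_{P\in\mathcal P}\ \sup_{\lambda\in\Lambda}\ |g_\lambda(z)-P(\lambda(z))|\,e^{-d|\lambda(z)|^2}.$$
Clearly $N\le1$. Put $Q_d(z,w)=\sum_{k\le d}z^kp_k(w)$. By (a) and the Schwarz lemma,
$$|g_\lambda(z)-Q_d(z,\lambda(z))|\le C_d|z|^{d+1},\tag{4.1}$$
with $C_d$ independent of $\lambda$. Hence $N(z)\le C_d|z|^{d+1}$. We have no control of $C_d$. Steps 1 and 2 prove a Schwarz lemma for $N$ that eliminates it.

**Step 1: holomorphic minorants.** Put $\sigma=1/(L\sqrt d)$ and $s=\sigma/7$. We claim that for $0<|z_0|\le1$ there is a function $F$, continuous on $|z-z_0|\le s$ and holomorphic in the interior, such that
$$F(z_0)=N(z_0),\qquad |F(z)|\le6N(z).\tag{4.2}$$

Give $\mathcal P$ the norm $\|P\|=\sup_{\mathbb C^m}|P(w)|e^{-d|w|^2}$. This supremum is attained in the closed unit ball. Indeed, $|P(w)|\le t^d\max_{|w'|=1}|P(w')|$ when $|w|=t\ge1$, and $te^{-t^2}$ decreases for $t\ge1$.

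Define the holomorphic functions
$$\kappa_\lambda(z)=\exp\Big(-d|\lambda(z_0)|^2-2d\sum_{i=1}^m\overline{\lambda_i(z_0)}\,\big(\lambda_i(z)-\lambda_i(z_0)\big)\Big).$$
Then $|\kappa_\lambda(z)|=\exp(-d|\lambda(z)|^2+d|\lambda(z)-\lambda(z_0)|^2)$, and therefore
$$|\kappa_\lambda(z)|\le3e^{-d|\lambda(z)|^2}\qquad(|z-z_0|<\sigma).\tag{4.3}$$

Let $Y=\ell^\infty(\Lambda)$. Define vectors $G(z)\in Y$ and operators $E(z):\mathcal P\to Y$ by
$$G(z)=\big(\kappa_\lambda(z)g_\lambda(z)\big)_\lambda,\qquad E(z)P=\big(\kappa_\lambda(z)P(\lambda(z))\big)_\lambda .$$
By (4.3), both have norm at most $3$ for $|z-z_0|<\sigma$. Cauchy's estimates, applied in each coordinate, show that both are sums of norm-convergent power series there. Write $E(z)=\sum_jE_j(z-z_0)^j$. Then $\|E_j\|\le3\sigma^{-j}$, so
$$\sum_{j\ge1}\|E_j\|s^j\le\tfrac12.\tag{4.4}$$
By (b), $E_0$ is an isometry onto its image. Also $N(z_0)=\operatorname{dist}(G(z_0),E_0\mathcal P)$.

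By the Hahn–Banach theorem there is $\mu_0\in Y^*$ with
$$\|\mu_0\|\le1,\qquad \mu_0E_0=0,\qquad \mu_0(G(z_0))=N(z_0).$$
Since $E_0$ is an isometry, the same theorem gives, inductively, functionals $\mu_k\in Y^*$ with
$$\mu_kE_0=-\sum_{j=1}^k\mu_{k-j}E_j,\qquad \|\mu_k\|\le\sum_{j=1}^k\|\mu_{k-j}\|\,\|E_j\|.$$
By (4.4), each partial sum $\Sigma$ of $\sum_k\|\mu_k\|s^k$ satisfies $\Sigma\le1+\Sigma/2$, so $\Sigma\le2$. Thus $\mu(z)=\sum_k\mu_k(z-z_0)^k$ converges uniformly on $|z-z_0|\le s$. It satisfies $\|\mu(z)\|\le2$ and $\mu(z)E(z)=0$.

Put $F(z)=\mu(z)(G(z))$. For every $P\in\mathcal P$ we have $|F(z)|\le2\|G(z)-E(z)P\|$. Using (4.3) and taking the infimum over $P$ gives (4.2).

**Step 2: a Schwarz lemma for $N$.** Put $A=147L^2$, so that $Ads^2=3$. Let
$$\Psi(z)=N(z)\,|z|^{-d}e^{Ad|z|^2},\qquad M=\sup_{0<|z|\le1}\Psi(z).$$
By (4.1), $M$ is finite. For $\frac12\le|z|\le1$ we have $\Psi(z)\le(2e^A)^d$.

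Now let $0<|z_0|<\frac12$, take $F$ from Step 1, and put
$$H(z)=F(z)\,z^{-d}\exp\big(Ad\,(|z_0|^2+2\bar z_0(z-z_0))\big).$$
The disc $|z-z_0|\le s$ lies in $\Delta$. If it contains $0$, then $H(z)\to0$ as $z\to0$, because $|F(z)|\le6C_d|z|^{d+1}$. So in all cases $H$ is continuous on the disc and holomorphic in its interior. Moreover,
$$|H(z_0)|=\Psi(z_0),\qquad |H(z)|\le6M e^{-Ad|z-z_0|^2}.$$
The maximum principle gives $\Psi(z_0)\le6e^{-3}M\le M/2$.

It follows that $M\le\max\{M/2,(2e^A)^d\}$, so $M\le(2e^A)^d$. Therefore
$$N(z)\le(2e^A|z|)^d\qquad(0<|z|\le1).\tag{4.5}$$
The constant $A$ does not depend on $d$.

**Step 3: letting $d\to\infty$.** Put $r=e^{-A-1}/4$, and let $0<|z|<r$. By (4.5), for each $d$ there is a polynomial $P_{d,z}$ with
$$|g_\lambda(z)-P_{d,z}(\lambda(z))|\le2^{1-d}\quad\text{whenever }|\lambda(z)|\le1 .$$
By (b), the polynomials $P_{d,z}$ converge uniformly on the unit ball. Their limit $u(z,\cdot)$ is holomorphic and bounded by $1$. It satisfies $u(z,\lambda(z))=g_\lambda(z)$ whenever $|\lambda(z)|<1$.

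We show that $u$ is also holomorphic in $z$. Fix $0<|z_0|<r$ and $|w|<1$, and choose $\lambda$ with $\lambda(z_0)=w$. Taylor's formula in the second variable, together with Cauchy's estimates, gives
$$u(z,w)=g_\lambda(z)-\partial_wu(z,w)\cdot(\lambda(z)-w)+O(|z-z_0|^2),\tag{4.6}$$
where $\partial_wu(z,w)$ is bounded in $z$. Hence $u(\cdot,w)$ is continuous at $z_0$, for every $w$. By Cauchy's formula and dominated convergence, $\partial_wu(\cdot,w)$ is continuous at $z_0$ as well. Then (4.6) shows that $u(\cdot,w)$ has a complex derivative at $z_0$.

Thus $u(\cdot,w)$ is holomorphic and bounded by $1$ on $\Delta_r\setminus\{0\}$, so it extends across $0$. By (4.1) and (b), $u(z,w)=Q_d(z,w)+O(|z|^{d+1})$ for every $d$. Its Taylor coefficients are therefore the numbers $p_k(w)$. Cauchy's estimates give $|p_k(w)|\le r^{-k}$. ∎

**Proof of Theorem C.** (1) After a unitary change of coordinates, $V$ contains all points $x=(z_x,z_xw_x)$ with $z_x\ne0$ and $|w_x|\le b$, for some $b\in(0,1]$.

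For such an $x$, write the first component of $\varphi_x$ as $\zeta\psi(\zeta)$. Then $|\psi|\le K$, and
$$|\psi(\zeta_x)|=\frac{|z_x|}{|\zeta_x|}\ge\frac1{2K},\qquad|\psi(\zeta_x)-\psi(0)|\le2K|\zeta_x|.$$
So $|\psi(0)|\ge1/(4K)$ when $x$ is small. By the quantitative inverse function theorem there are $r_1,r_2>0$, depending only on $K$, such that $\zeta\psi(\zeta)$ is injective on $\Delta_{r_1}$ and maps it onto a set containing $\Delta_{r_2}$. Composing $\varphi_x$ with the inverse function gives a disc
$$z\mapsto(z,z\lambda_x(z)),\qquad |z|<r_2,\qquad |\lambda_x|\le K/r_2 .$$
Along this disc, $S$ is the Taylor series of a holomorphic function bounded by $K$.

Choose $\rho\le r_2/4$ so small that all of the above holds, and $|\zeta_x|<r_1$, whenever $0<|z_x|\le\rho$. For these $x$ we have $\lambda_x(z_x)=w_x$. The maps $z\mapsto\lambda_x(\rho z)/b$ then satisfy the hypotheses of Proposition 4.1 for some $L$, with $p_k$ defined by
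$$K^{-1}S(\rho z,\rho b\,zw)=\sum_kz^kp_k(w).$$
By the proposition and Cauchy's estimates in $w$, the coefficients of $S$ of degree $k$ are bounded by $C^{k+1}$ for some $C$. So $S$ converges.

(2) The formal Taylor series of $f\circ\varphi_x$ in $(\zeta,\bar\zeta)$ is $\hat f(\varphi_x(\zeta),\overline{\varphi_x(\zeta)})$. Since $f\circ\varphi_x$ is holomorphic, this series does not involve $\bar\zeta$. Setting $\bar\zeta=0$ shows that it equals $S\circ\varphi_x$.

We have $|\varphi_x(\zeta)|\le K|\zeta|$, and $f$ is bounded near $0$. So for a fixed small $\epsilon>0$ the functions $f(\varphi_x(\epsilon\zeta))$ are uniformly bounded on $\Delta$. Part (1), with a larger $K$, shows that $S$ converges. The holomorphic functions $f\circ\varphi_x$ and $S\circ\varphi_x$ then agree on a disc whose radius is independent of $x$. Evaluating at $\zeta_x$ gives $f(x)=S(x)$ for small $x\in V$. ∎

**Proof of Corollary 2.** (1) As in [CK], we use Baire category and then find a cone inside the pencil.

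The coefficients $a_k(t)$ of $S\circ h(\cdot,t)$ are continuous in $t$. For $M\in\mathbb N$, the set $\{t:|a_k(t)|\le M^{k+1}\text{ for all }k\}$ is closed in $U$. The union of these sets is nonmeagre, so one of them contains a closed ball $T=\{|t-t_0|\le2b\}$ with $b>0$.

For $t\in T$, the maps $h(\cdot,t)$ and the sums of the series $S\circ h(\cdot,t)$ are uniformly bounded on a fixed disc, and $|c(t)|$ is bounded below. Inverting the first component as above, we obtain discs
$$z\mapsto(z,z\lambda_t(z)),\qquad|z|<r_2,$$
along which $S$ converges with a uniform bound. The map $\lambda_t(z)$ is continuous in $(z,t)$ and satisfies $|\lambda_t(z)-t|\le C|z|$.

Suppose $|z|<r_2$, $C|z|\le b$ and $|w-t_0|<b$. The continuous map $t\mapsto w-(\lambda_t(z)-t)$ sends $T$ into itself. By Brouwer's theorem it has a fixed point $t$, and then $\lambda_t(z)=w$. So Theorem C(1) applies, with $V=\{(z,zw):z\ne0,\ |w-t_0|<b\}$.

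(2) As in the proof of Theorem C(2), the Taylor series of $f\circ h(\cdot,t)$ is $S\circ h(\cdot,t)$. Part (1) and the identity theorem give the first assertion.

If $h$ is injective on $(\Delta\setminus\{0\})\times U$, it is open there by invariance of domain. Apply the locally bounded case of Theorem B to the ends $h(\rho\omega e^{-\zeta},t)$, where $0<\rho<1$, $\omega\in\partial\Delta$, and $t$ ranges over a closed ball in $U$. Every point of the image lies in the interior of one of the resulting sets $K_R$. ∎

## 5. Proof of Theorem D

Use coordinates $(z,w)$ on $\mathbb C^2$, and put $\delta_j=2^{-j}$ for $j\ge1$. We bend the lines slightly, so that together they meet each line $\{z=\delta_j\}$ in only finitely many points. A rational function can then have a pole along $\{z=\delta_j\}$ and still be holomorphic on every disc.

**The discs.** Put $\pi_j(z)=\prod_{1\le i<j}(z-\delta_i)$. For a unit vector $v=(v_1,v_2)$ let
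$$\varphi_v(\zeta)=(v_1\zeta,\,w_v(\zeta)),\qquad w_v(\zeta)=v_2\zeta+\zeta^2\sum_{j\ge1}a_j(v)\,\pi_j(v_1\zeta),$$
where the numbers $a_j(v)$ will satisfy $|a_j(v)|\le\varepsilon8^{-j}$. On $\overline\Delta_3$ we have $|\pi_j(v_1\zeta)|\le4^{j-1}$. So for any such choice the series converges uniformly there, its sum is bounded by $\varepsilon/4$, and $|w_v|<6$. In particular $|\varphi_v|<2$ on $\Delta$.

Choose a finite set $Z_j\subset\mathbb C$ such that every point of $\overline\Delta_6$ is within distance $\varepsilon8^{-j}\delta_j^2|\pi_j(\delta_j)|$ of $Z_j$. Define $a_j(v)$ by induction on $j$.

* If $|v_1|<\delta_j/2$, put $a_j(v)=0$.
* Otherwise put $\zeta_j=\delta_j/v_1$, so that $\delta_j\le|\zeta_j|\le2$. The value $w_v(\zeta_j)$ depends only on $a_1(v),\dots,a_j(v)$. The coefficient of $a_j(v)$ in it has modulus at least $\delta_j^2|\pi_j(\delta_j)|$. We can therefore choose $a_j(v)$, within the required bound, so that $w_v(\zeta_j)\in Z_j$.

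Put $A_j(w)=\prod_{\omega\in Z_j}(w-\omega)$ and $C_j=2\delta_j^{-1}\max_{\overline\Delta_6}|A_j|$. We claim that
$$|A_j(w)|\le C_j|z-\delta_j|\quad\text{on }\varphi_v(\Delta),\text{ for every }v.\tag{5.1}$$
In the first case above, $|v_1\zeta-\delta_j|\ge\delta_j/2$ on $\Delta$, which gives (5.1). In the second case, $A_j(w_v(\zeta))/(v_1\zeta-\delta_j)$ is holomorphic on $\Delta_3$. Its denominator has modulus at least $\delta_j/2$ on $|\zeta|=3$, so the maximum principle gives (5.1).

**The function.** Let $\chi\in C^\infty(\mathbb R)$ equal $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. Define
$$R_j(z,w)=\frac{A_j(w)^{j+3}}{z-\delta_j}\ \chi\!\left(\frac{|A_j(w)|^2}{C_j^2|z-\delta_j|^2}\right),$$
with $R_j=0$ on $\{z=\delta_j\}$. As a function of the pair $(A_j,z-\delta_j)\in\mathbb C^2$, this expression is smooth away from $(0,0)$ and homogeneous of degree $j+2$. Hence $R_j\in C^{j+1}(\mathbb C^2)$.

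By (5.1), the cutoff equals $1$ near the origin, and also at all points of the discs with $z\ne\delta_j$. So $R_j$ agrees near $0$ with a rational function holomorphic there. Each $R_j\circ\varphi_v$ is continuous on $\Delta$ and holomorphic off at most one point, hence holomorphic.

Set
$$f=\sum_{j\ge1}c_jz^{k_j}R_j.$$
The positive integers $k_1<k_2<\cdots$ are chosen below. Once $k_j$ is fixed, choose $c_j>0$ so that the $j$-th term has $C^{j+1}$ norm at most $2^{-j}$ on the ball of radius $j+1$.

Then $f\in C^2(\mathbb C^2)$, and every $f\circ\varphi_v$ is holomorphic. For each $J$, the first $J$ terms are holomorphic near $0$ and the sum of the remaining terms is $C^{J+2}$. So $f$ is $C^k$ near $0$ for every $k$. Its Taylor series $S\in\mathbb C[[z,w]]$ is the formal sum of the Taylor series of the terms.

**Divergence.** Take $k_1=1$, and suppose the first $J$ terms have been chosen. Near $0$ their sum is a rational function with a pole along $\{z=\delta_J\}$. Its Taylor series $\sum\alpha_{pq}z^pw^q$ therefore cannot converge on the bidisc of radius $2\delta_J$. So there are $p,q$ with
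$$p+q\ge J,\qquad|\alpha_{pq}|>(2\delta_J)^{-(p+q)}.$$
Choose $k_{J+1}>\max(k_J,p+q)$. The later terms do not affect this coefficient, so $\alpha_{pq}$ is a coefficient of $S$. Since $\delta_J\to0$, the series $S$ diverges. ∎
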